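# Prescribed marginals for quantile clocks from a single identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** James and Zhang proved that a quantile clock whose kernel satisfies a factorization condition can be given the marginals of any subordinator in Jurek's class $\mathcal U_\delta$, and in particular of any self-decomposable subordinator. Their proof rests on the random integral representation theorems of Jurek and of Jurek–Vervaat. We give a half-page proof that uses neither. It evaluates one calculus identity at its two endpoints: one endpoint constructs the driving subordinator, and the other verifies the marginals. We also show that the driver is unique in law and that the factorization condition is necessary.

## 1. The theorem

The *exponent* $\psi=\psi_\zeta$ of a subordinator $\zeta$ is defined by $\mathbb E e^{-\omega\zeta(t)}=e^{-t\psi(\omega)}$ for $\omega\ge0$. Exponents are exactly the finite functions
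$$\psi(\omega)=a\omega+\int_{(0,\infty)}(1-e^{-\omega x})\,\Lambda(dx),\tag{1}$$
and $\psi$ determines the drift $a\ge0$ and the Lévy measure $\Lambda$. We write $\rho$ for the density of $\Lambda$ when there is one. Throughout, $U$ is uniform on $(0,1)$. Unless we say otherwise, random variables that are added or multiplied are independent.

Let $R>0$ be a random variable with quantile function $Q$, and put $Q(0)=Q(0+)$. The *quantile clock* driven by a subordinator $L$ is
$$T_R(t)=\int_{(0,t]}Q(1-s/t)\,L(ds),\qquad T_R(0)=0 .$$

For $\delta>0$, we say that $\zeta\in\mathcal U_\delta$ if for every $c\in(0,1)$ there is a random variable $X_c\ge0$ such that
$$\zeta(1)\overset d=c\,\zeta(c^\delta)+X_c .\tag{D}$$
The class can also be defined by an integral representation or by a limit scheme. Sections 3.1 and 3.2 check directly that each of those definitions implies (D), so this choice of definition hides no work.

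**Theorem 1.** *Let $\delta>0$, and let $R,Y$ be positive bounded random variables with $RY\overset d=U^{1/\delta}$. Let $\zeta\in\mathcal U_\delta$ have exponent $\psi$. Then*
$$\ell(\omega)=\mathbb E[\psi(\omega Y)]+\frac{\omega}{\delta}\,\mathbb E[Y\psi'(\omega Y)]$$
*is the exponent of a subordinator $L$, and the clock driven by $L$ satisfies $T_R(t)\overset d=\zeta(t)$ for every $t\ge0$. No driver with a different law has this property.*

Apart from uniqueness, this is the main theorem of James and Zhang [JZ, Theorem 4.1]. Their explicit forms for self-decomposable targets [JZ, Theorem 4.2] and their path properties [JZ, Proposition 3.1] are proved in Section 3.

### Previous work

The only earlier proof I know is that of [JZ]. It proceeds as follows.

1. Jurek's representation theorem [J85, J88] provides a subordinator $Z$ with $\zeta(1)\overset d=\int_0^1u^{1/\delta}Z(du)$.
2. This representation is inverted to express $\psi_Z$ through $\psi$.
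3. The driver is defined by $\psi_L(\omega)=\mathbb E\psi_Z(\omega Y)$, and averaging over $R$ gives the marginals.
4. For self-decomposable targets, the proof also uses Jurek's inclusion of that class in $\mathcal U_\delta$, the Jurek–Vervaat representation [JV], and the formulas for Ornstein–Uhlenbeck drivers [BS].

Path regularity is taken from Bender and Marquardt [BM]. Processes of the form $\int f(s/t)L(ds)$ and their marginals are also studied in [M] and [MS].

### What is new

We construct $L$ directly from (D). It is the limit in law, as $c\uparrow1$, of compound Poisson processes with jumps $YX_c$ and rate $1/(1-c^\delta)$. The identity that gives this limit also gives the marginals. The proof of Theorem 1 therefore needs no auxiliary process $Z$, no representation theorem and no computation with Lévy measures. The results imported in items 1, 2 and 4 come out as by-products, in the case of subordinators.

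The final averaging over $R$ is the one-line computation of [JZ], which I keep. The simplification lies in what that line rests on. The device of letting $c\uparrow1$ in a decomposition equation is classical for self-decomposable laws [SH, Chapter V]. See [H] for decompositions of type (D), and [JJA] for the role of the operator $\omega\,d/d\omega$.

Beyond [JZ], we prove that $L$ is unique and assume no densities. Section 4, which is not needed for the proof, determines exactly which $R$ work.

## 2. Proof of Theorem 1

We use three textbook facts.

**(A)** An exponent is continuous, nondecreasing, concave, $C^1$ on $(0,\infty)$, and zero at $0$. Hence $0\le\omega\psi'(\omega)\le\psi(\omega)$.

**(B)** A finite pointwise limit $\ell$ of exponents with $\ell(0+)=0$ is an exponent. Indeed, by the continuity theorem for Laplace transforms [F, XIII.1], each $e^{-t\ell}$ is the transform of a probability law on $[0,\infty)$. These laws form a continuous convolution semigroup.

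**(C)** For monotone $f\ge0$,
$$\mathbb E\exp\Big(-\int_{(0,t]} f\,dL\Big)=\exp\Big(-\int_0^t\psi_L(f(s))\,ds\Big).$$
For step functions this follows from stationary independent increments. Monotone convergence gives the general case, including $t=\infty$.

Since $Q(1-U)\overset d=R$, fact (C) gives
$$\mathbb Ee^{-\omega T_R(t)}=\exp\big(-t\,\mathbb E\psi_L(\omega R)\big).\tag{2}$$

**The identity.** Put $\phi(\omega)=\psi(\omega)+\omega\psi'(\omega)/\delta$ and $\phi(0)=0$, so that $\ell(\omega)=\mathbb E\phi(\omega Y)$. By (A), $\phi$ is continuous and $0\le\phi\le K\psi$, where $K=1+1/\delta$. The derivative of $x\mapsto x^\delta\psi(\omega x)$ is $\delta x^{\delta-1}\phi(\omega x)$. Hence
$$\boxed{\;r_c(\omega):=\psi(\omega)-c^\delta\psi(c\omega)=\int_c^1\phi(\omega x)\,\delta x^{\delta-1}dx,\qquad 0\le c\le1.\;}\tag{3}$$

**The endpoint $c\uparrow1$ gives the driver.** By (3), $r_c(\omega)/(1-c^\delta)$ is an average of $\phi$ over $[c\omega,\omega]$. So it lies in $[0,K\psi(\omega)]$ and tends to $\phi(\omega)$. The same then holds for $(1-e^{-r_c(\omega)})/(1-c^\delta)$.

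Condition (D) says that $\mathbb Ee^{-\omega X_c}=e^{-r_c(\omega)}$. Let $b$ be an upper bound for $Y$. Bounded convergence gives
$$\frac{\mathbb E[1-e^{-\omega YX_c}]}{1-c^\delta}=\mathbb E\,\frac{1-e^{-r_c(\omega Y)}}{1-c^\delta}\;\longrightarrow\;\mathbb E\phi(\omega Y)=\ell(\omega)\le K\psi(b\omega).$$
The left side is a compound Poisson exponent, and the last bound shows that $\ell(0+)=0$. By (B), $\ell$ is the exponent of a subordinator $L$.

**The endpoint $c=0$ gives the marginals.** The density of $RY$ is $\delta x^{\delta-1}$ on $(0,1)$. So (3) with $c=0$ reads
$$\psi(\omega)=\mathbb E\phi(\omega RY)=\mathbb E\ell(\omega R).$$
By (2), $T_R(t)\overset d=\zeta(t)$ for every $t$.

**Uniqueness.** By (2), the exponent $g$ of any suitable driver satisfies $\mathbb Eg(\omega R)=\psi(\omega)$. Replace $\omega$ by $\omega Y$ and average to get
$$\int_0^\omega g(x)\,\delta x^{\delta-1}dx=\omega^\delta\,\mathbb E\psi(\omega Y).$$
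This determines the continuous function $g$. ∎

The drift of $L$ is $\lim_{\omega\to\infty}\ell(\omega)/\omega$. So the bound $\ell(\omega)\le K\psi(b\omega)$ shows that $L$ is driftless whenever $\zeta$ is, which is the setting of [JZ].

## 3. The remaining statements of James and Zhang

For a random variable $X>0$ and a $\sigma$-finite measure $m$ on $(0,\infty)$, write
$$(X\cdot m)(B)=\int\mathbb P(Xy\in B)\,m(dy).$$
If $m$ has density $\rho$, then $X\cdot m$ has density $\mathbb E[\rho(x/X)/X]$.

Concavity gives $\psi(\omega X)\le(1+X)\psi(\omega)$. So when $\mathbb EX<\infty$, Tonelli's theorem in (1) shows that
$$\omega\mapsto\mathbb E\psi(\omega X)\ \text{ is an exponent with Lévy measure }X\cdot\Lambda .\tag{4}$$

### 3.1 The formulation with $Z$

In [JZ, Theorem 4.1] the target is given as
$$\psi(\omega)=\mathbb E\psi_Z(\omega U^{1/\delta})\tag{5}$$
for some subordinator $Z$. A change of variable then gives
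$$r_c(\omega)=\int_{c^\delta}^1\psi_Z(\omega u^{1/\delta})\,du.$$
By (C), condition (D) holds with $X_c$ distributed as $\int_{c^\delta}^1u^{1/\delta}Z(du)$, so Theorem 1 applies.

Dividing by $1-c^\delta$ and letting $c\uparrow1$ shows that $\psi_Z=\phi$. With (4), we obtain
$$\psi_L(\omega)=\mathbb E\psi_Z(\omega Y),\qquad \Lambda_L=Y\cdot\Lambda_Z .$$
These are formulas (4.5) and (4.7) of [JZ], and the formula for $\ell$ in Theorem 1 is their (4.8).

Conversely, Theorem 1 with $R=U^{1/\delta}$ and $Y=1$ shows that (D) implies (5). This is Jurek's representation theorem for subordinators.

### 3.2 Jurek's original definition

Jurek defined $\mathcal U_\delta$ as the class of weak limits of laws with log-characteristic functions
$$\Psi_n(z)=ix_nz+n^{-\delta}\sum_{j\le n}\eta_j(z/n),$$
where $x_n\in\mathbb R$ and each $\eta_j$ is the log-characteristic function of an infinitely divisible law [J88, J10].

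Suppose the limit is the law of $\zeta(1)$, with log-characteristic function $\Psi$. Then $\Psi_n\to\Psi$ locally uniformly. Take $k=\lfloor cn\rfloor$. Up to a shift term,
$$\Psi_n(z)-(k/n)^\delta\,\Psi_k(kz/n)\quad\text{equals}\quad n^{-\delta}\sum_{k<j\le n}\eta_j(z/n).$$
So the left side is a log-characteristic function, and it tends to $\Psi(z)-c^\delta\Psi(cz)$. Lévy's continuity theorem gives a real $X_c$ satisfying the equation in (D). Finally, $\mathbb Ee^{-\omega X_c}=e^{-r_c(\omega)}\le1$ for all $\omega>0$, which forces $X_c\ge0$.

### 3.3 Self-decomposable targets

As in [JZ], $\zeta$ is *self-decomposable* if $\rho_\zeta(x)=h(x)/x$ with $h$ nonincreasing. We take $h$ right-continuous. Finiteness in (1) forces $h(\infty)=0$.

**Corollary 2** ([JZ, Theorem 4.2]). *Let $\zeta$ be self-decomposable, and let $\delta,R,Y$ be as in Theorem 1.*

**I.** *The function $\omega\psi'(\omega)$ is the exponent of a subordinator $\vartheta$ with $\Lambda_\vartheta(x,\infty)=h(x)$. Extending $\vartheta$ to negative times, for all $\lambda>0$ and $y\in\mathbb R$,*
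$$\zeta(1)\overset d=\int_0^\infty e^{-s}\vartheta(ds)\overset d=\int_{-\infty}^ye^{-\lambda(y-s)}\vartheta(\lambda\,ds).$$
*Moreover $\zeta\in\mathcal U_\delta$, and*
$$Z(t)\overset d=\zeta(t)+\vartheta(t/\delta),\qquad \Lambda_L=Y\cdot(\Lambda_\zeta+\Lambda_\vartheta/\delta).$$
*If $h$ is locally absolutely continuous, then $\rho_\vartheta=-\rho_\zeta-x\rho_\zeta'$ and $\rho_Z=\rho_\zeta+\rho_\vartheta/\delta$.*

**II.** *If $\zeta$ is $\mathrm{GGC}(\nu)$, that is, $\psi(\omega)=\int\log(1+\omega/y)\,\nu(dy)$ and $h(x)=\int e^{-xy}\nu(dy)$, then*
$$\rho_\vartheta(x)=\int ye^{-xy}\nu(dy),\qquad \rho_Z(x)=\int e^{-xy}\Big(\frac1x+\frac y\delta\Big)\nu(dy),$$
$$\psi_Z(\omega)=\int\Big[\log\Big(1+\frac\omega y\Big)+\frac1\delta\,\frac{\omega}{y+\omega}\Big]\nu(dy).$$

**III.** *If $\zeta$ is $\mathrm{GGC}(\theta,V)$, that is, $\psi(\omega)=\theta\,\mathbb E\log(1+\omega V)$, then $L$ is in law the sum of a $\mathrm{GGC}(\theta,VY)$ subordinator and a compound Poisson process with rate $\theta/\delta$ and jumps $\gamma_1VY$. Here $\gamma_1$ is standard exponential. The case $V=1$ gives gamma marginals.*

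*Proof.* Define $\Lambda_\vartheta$ by its tail $h$. Differentiating (1) and using Tonelli's theorem,
$$\omega\psi'(\omega)=a\omega+\int_0^\infty\omega e^{-\omega x}h(x)\,dx=a\omega+\int(1-e^{-\omega x})\,\Lambda_\vartheta(dx).$$
This is finite, so it is an exponent $\psi_\vartheta$. Thus $\phi=\psi+\psi_\vartheta/\delta$ is the exponent of $\zeta(t)+\vartheta(t/\delta)$. Identity (3) at $c=0$ is now (5), so Section 3.1 applies.

The integral representations follow from (C), a linear change of time, and
$$\int_0^\infty\psi_\vartheta(\omega e^{-s})\,ds=\int_0^\omega\psi'(x)\,dx=\psi(\omega).$$
The density formulas in I and II come from $\rho_\vartheta=-h'$. The formula for $\psi_Z$ in II is the definition of $\phi$.

In case III,
$$\ell(\omega)=\theta\,\mathbb E\log(1+\omega VY)+\frac\theta\delta\,\mathbb E\frac{\omega VY}{1+\omega VY},$$
and the last expectation equals $\mathbb E[1-e^{-\omega\gamma_1VY}]$. ∎

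The density formulas, which [JZ] state without qualification, do need regularity of $h$. For example, $h=\mathbf 1_{(0,1)}$ gives a point mass $\Lambda_\vartheta$. The formulas for measures always hold.

### 3.4 Paths

Let $R>0$ have finite mean, and let $L$ be any subordinator. By (2) and (4), $T_R$ is almost surely finite and has the marginals of a subordinator with Lévy measure $R\cdot\Lambda_L$.

Suppose $Q$ is continuous on $[0,1)$ and $Q(0)=0$. Then
$$T_R(t)=\int_{(0,\infty)}Q\big((1-s/t)_+\big)\,L(ds).$$
For each $s>0$ the integrand is continuous and nondecreasing in $t$, and it vanishes for $t\le s$. For $t\le n$ it is dominated by its value at $t=n$. So $T_R$ is almost surely **continuous**.

Suppose also that $\psi_L$ is unbounded, as it is under infinite activity. Then $\mathbb P(L(t)=0)=0$ for $t>0$, so almost surely $L$ charges every open interval. Since $Q>0$ on $(0,1)$, for all $t<t'$ we have
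$$T_R(t')-T_R(t)\ge\int_{(t,t')}Q(1-s/t')\,L(ds)>0 .$$
So $T_R$ is **strictly increasing**. When the marginals are prescribed, the relation $\psi(\omega)=\mathbb E\psi_L(\omega R)$ shows that $\psi_L$ is unbounded whenever $\psi$ is.

If instead $Q(0)=q>0$, then $T_R=T_{R-q}+qL$ pathwise, with the same $L$ in both terms. This proves all of [JZ, Proposition 3.1].

## 4. Which clocks work

Say that $R$ *reaches* $\zeta$ if some subordinator $L$ gives $T_R(t)\overset d=\zeta(t)$ for all $t$. By (2) and (4), this forces $R\cdot\Lambda_L=\Lambda_\zeta$. The use of multiplicative convolution to compare the ranges of such maps comes from the theory of Upsilon transforms [BRT].

**Proposition 3.** *Let $R$ be positive and bounded.*

*(a) $R$ reaches every $\zeta\in\mathcal U_\delta$ if and only if $RY\overset d=U^{1/\delta}$ for some positive bounded $Y$.*

*(b) $R$ reaches every self-decomposable subordinator if and only if $R\cdot m=x^{-1}\mathbf 1_{(0,1)}(x)\,dx$ for some $\sigma$-finite measure $m$.*

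*Proof.* Fix $r>0$ with $\mathbb P(R\ge r)>0$.

(a) Sufficiency is Theorem 1. For necessity, let $\zeta$ be compound Poisson with rate $1$ and jumps $U^{1/\delta}$. It satisfies (5) with $Z$ a Poisson process. For a suitable driver $L$, the measure $R\cdot\Lambda_L$ is the law of $U^{1/\delta}$. Comparing total masses shows that $\Lambda_L$ is the law of a random variable $Y>0$. Then $RY\overset d=U^{1/\delta}$, and $RY\le1$ forces $Y\le1/r$.

(b) For necessity, take $h=\mathbf 1_{(0,1)}$ and $m=\Lambda_L$. For sufficiency, put $\ell(\omega)=\int\psi_\vartheta(\omega y)\,m(dy)$, with $\vartheta$ as in Corollary 2. Then
$$\mathbb E\ell(\omega R)=\int_0^1\psi_\vartheta(\omega x)\,\frac{dx}x=\psi(\omega).$$
Since $\ell$ is nondecreasing, $\ell(\omega r)\,\mathbb P(R\ge r)\le\psi(\omega)$, so $\ell$ is finite. By Tonelli's theorem it has the form (1). Now apply (2). ∎

**Example.** Part (b) gives continuous clocks that the factorization condition misses for every $\delta$. Let $0<\alpha<1$, and let $S$ be positive stable with $\mathbb Ee^{-sS}=e^{-s^\alpha}$. Put $W=\gamma_1^{1/\alpha}S$ and $R=e^{-W}$. Then $\mathbb Ee^{-sW}=1/(1+s^\alpha)$.

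The measure $\big(1+w^{-\alpha}/\Gamma(1-\alpha)\big)\,dw$ on $(0,\infty)$ has Laplace transform $(1+s^\alpha)/s$. Its convolution with the law of $W$ is therefore Lebesgue measure on $(0,\infty)$. So its image $m$ under $w\mapsto e^{-w}$ satisfies (b). Since $R$ has a positive density on $(0,1)$, the clock is continuous by Section 3.4.

However, $\mathbb EW=\infty$. A factorization $RY\overset d=U^{1/\delta}$ with $Y\le b$ would give $\mathbb EW\le1/\delta+\log b$, so none exists.
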